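\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{context}[theorem]{Context}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\gB}{\mathfrak{B}}
\newcommand{\gC}{\mathfrak{C}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cc}{{}^\frown}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cf}{\operatorname{cf}}
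\newcommand{\prm}{\operatorname{par}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mn}{\par\medskip\noindent}

\begin{document}

\title{Modules, Infinitary Logics and Erd\H{o}s Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that in a module, every formula of $\bbL_{\infty,\theta}$ of depth $\alpha$ is a Boolean combination of translates of positive existential formulas, using about $\beth_\alpha$ parameters. We show that from an $\omega$-Erd\H{o}s cardinal $\kappa$ on, $|\alpha|^{<\kappa}$ parameters suffice. A single complete type needs fewer than $\kappa$, whatever its depth. For Abelian groups we prove matching lower bounds. They give the exact number of parameters at every infinite cardinal depth, and show that the large cardinal is necessary. Without large cardinals, we extend the elimination to all cardinality quantifiers at no cost in parameters. Our method also shows that there is an absolutely indecomposable Abelian group of infinite cardinality $\nu$ only if $\nu$ is below the first $\omega$-Erd\H{o}s cardinal.
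\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The first-order definable sets of a module are well understood. By Szmielew \cite{Szm55} for Abelian groups and Baur \cite{Bau76} in general, they are Boolean combinations of sets defined by p.e.\ (\emph{positive existential}) formulas. Here these are the formulas built from atomic ones by conjunction and existential quantification.

Shelah \cite[Theorem 2.4]{Sh977} found an infinitary counterpart. In a module $M$, or more generally an additive structure in a vocabulary $\tau$, every formula of $\bbL_{\infty,\theta}$ of depth $\alpha$ is a Boolean combination of formulas $\varphi(x-a)$. Here $\varphi$ is p.e.\ of depth at most $\alpha$, and $a$ comes from a fixed set of at most $\beth_\alpha(|\tau|^{<\theta})$ tuples. The proof was revised in 2026, after Baldwin noticed a gap. Banerjee \cite{Ban26} then gave an independent proof for $R$-modules, with the bound $\beth_\alpha(|R|+\theta)$, and an example in which parameters cannot be avoided. We know of no better bounds.

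\begin{question}\label{q1}
1) How many parameters are really needed?

\noindent 2) Can cardinality quantifiers be eliminated too? (Compare \cite[5.2(3)]{Sh977}.)
\end{question}

Let $\lambda$ be the number of atomic formulas, so $\lambda=|R|+\theta$ for $R$-modules. Let $\kappa(\omega)$ be the first $\omega$-Erd\H{o}s cardinal, or $\infty$ if there is none. We prove the following.
\begin{itemize}
\item If $\kappa>\lambda$ is an Erd\H{o}s cardinal (see \ref{erd}) and $\alpha\ge\kappa$, then $|\alpha|^{<\kappa}$ parameters suffice (Theorem \ref{main}). At depth $\kappa^+$, for instance, the bound falls from $\beth_{\kappa^+}$ to $\kappa^+$.
\item For such $\kappa$, each complete type is a Boolean combination of fewer than $\kappa$ p.e.\ cosets. This holds at every depth, and for the full logic $\bbL_{\infty,\theta}$ (\ref{main} and \ref{full}).
\item In ZFC, $\beth_\alpha(\lambda)$ parameters suffice even when all the quantifiers $\exists^{\ge\nu}$ are added to the logic (Theorem \ref{count}).
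\item The bounds are sharp (Theorem \ref{exact}). For Abelian groups, $\theta=\aleph_0$ and an infinite cardinal $\delta$, the number of parameters needed at depth $\delta$ is exactly
\[
\beth_\delta\quad\text{if }\delta<\kappa(\omega),\qquad\qquad
\sum_{\beta<\delta}|\beta|^{<\kappa(\omega)}\quad\text{if }\delta\ge\kappa(\omega).
\]
So the beth bound can be lowered at some such $\delta$ if and only if $\kappa(\omega)$ exists.
\end{itemize}

The proofs in \cite{Sh977} and \cite{Ban26} remove one quantifier at a time and pay one exponential for each. The proof of \ref{main} treats all quantifiers at once. It rests on the observation that an additive structure generated by an $\omega$-sequence of indiscernibles has an explicit non-trivial idempotent endomorphism. This also bears on the following problem; see Nadel \cite{Nad94} and \cite[Question 5.4]{Sh977}.

\begin{question}\label{q2}
How large can an Abelian group be if it stays indecomposable in every generic extension? What if it never acquires an automorphism other than $\pm1$?
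\end{question}

G\"obel and Shelah \cite{GS07} built such groups in every infinite cardinality below $\kappa(\omega)$, and recorded Shelah's guess that this is the limit. Constructions in all cardinalities were announced in \cite{ES99} and \cite{Sh402}. However, \cite{GS07} reports a gap in the former, and the later papers \cite{PS21} and \cite{AGS25} list the problem as open. Theorem \ref{dec} confirms the guess, for both parts of \ref{q2}.

Several ingredients come from earlier work. The use of Erd\H{o}s cardinals to find comparable pairs in long sequences is due to Shelah \cite{Sh110}. It was applied to generic endomorphisms of modules in \cite{ES99}, \cite{HS09} and \cite{AGS25}. That the shifts of a sequence satisfy the cosimplicial identities is well known; see \cite{EGK15}. Our lower bounds combine the trees of \cite{Sh110}, their coding into groups as in \cite{GS07}, and the use of units modulo $5$ as in Banerjee's example.

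\section{Preliminaries}

\begin{notation}
Throughout, $\theta$ is an infinite regular cardinal. A \emph{tuple} is a sequence of length $<\theta$. We write tuples without bars, add them coordinatewise, and denote concatenation by $a\cc b$. Boolean combinations may be infinite. Inaccessible means uncountable and strongly inaccessible.
\end{notation}

\begin{definition}
As in \cite{Sh977}, a $\tau$-structure $M$ is \emph{$\theta$-additive} when all arities are $<\theta$, the symbols $+,-,0\in\tau$ make $M$ an Abelian group, and every predicate and the graph of every (possibly partial) function is a subgroup of a power of $M$.

From now on $M$ is such a structure, and $\lambda$ is the number of atomic formulas in the variables $x_i$ $(i<\theta)$. Thus $\theta\le\lambda\le|\tau|^{<\theta}$.
\end{definition}

\begin{definition}\label{logic}
1) $\bbL_\alpha$ consists of the formulas of $\bbL_{\infty,\theta}(\tau)$ with $<\theta$ free variables and quantifier depth $\le\alpha$. A block of quantifiers adds $1$ to the depth, and connectives add nothing.

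\mn 2) $\bbL^\#_\alpha$ is defined in the same way, allowing also the quantifiers $\exists^{\ge\nu}y$ (``there are at least $\nu$ tuples $y$'') for all cardinals $\nu$. Each of them adds $1$ to the depth.

\mn 3) For $\eps<\theta$, the set $\Lambda_{\alpha,\eps}$ consists of the atomic formulas in $x=\langle x_i:i<\eps\rangle$ and the formulas $\exists y\bigwedge\Phi$, where $y$ has length $\zeta<\theta$ and $\Phi\subseteq\Lambda_{\beta,\eps+\zeta}$ for some $\beta<\alpha$.

\mn 4) An \emph{$\alpha$-coset} is a set $a+\bigcap_{\varphi\in\Phi}\varphi(M)$, where $a\in M^\eps$ and $\Phi\subseteq\Lambda_{\alpha,\eps}$.

\mn 5) A set $\bfI$ of tuples is an \emph{$\alpha$-base} of $M$ when every formula of $\bbL_\alpha$ in $\eps$ free variables defines in $M$ a Boolean combination of the sets
\[
a+\varphi(M)\qquad(a\in\bfI\cap M^\eps,\ \varphi\in\Lambda_{\alpha,\eps}).
\]
It is a \emph{counting $\alpha$-base} when this holds for every formula of $\bbL^\#_\alpha$.
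\end{definition}

The sets $\Lambda_{\alpha,\eps}$ are those of \cite{Sh977}, and the theorems quoted in \S0 bound the size of an $\alpha$-base. By induction, $|\Lambda_{\alpha,\eps}|\le\beth_\alpha(\lambda)$ and each $\varphi\in\Lambda_{\alpha,\eps}$ defines a subgroup of $M^\eps$. A formula of limit depth $\delta$ is a Boolean combination of formulas of smaller depth. So a union of (counting) $\beta$-bases, for cofinally many $\beta<\delta$, is a (counting) $\delta$-base.

\begin{definition}
Let $a,b\in M^\eps$.

\mn 1) $a\le_\alpha b$ means that every $\varphi\in\Lambda_{\alpha,\eps}$ true of $a$ is true of $b$. We write $a\approx_\alpha b$ when $a\le_\alpha b\le_\alpha a$.

\mn 2) $H_\alpha(a)=\{c:a\le_\alpha c\}$. This is a subgroup of $M^\eps$ and an $\alpha$-coset.

\mn 3) $a\equiv_\alpha b$ means that $a$ and $b$ satisfy the same formulas of $\bbL_\alpha$.
\end{definition}

\begin{observation}\label{bf}
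$1)$ $a\le_\alpha b$ iff $a\le_0b$ and for every $\beta<\alpha$ and tuple $c$ there is $c'$ with $a\cc c\le_\beta b\cc c'$.

\mn $2)$ $a\equiv_\alpha b$ iff $a\approx_0b$ and for every $\beta<\alpha$ and tuple $c$ there are $c',c''$ with $a\cc c\equiv_\beta b\cc c'$ and $a\cc c''\equiv_\beta b\cc c$.
\end{observation}

\begin{proof}
This is the usual back-and-forth argument. From left to right, quantify existentially a formula defining $H_\beta(a\cc c)$, or one defining the relevant $\equiv_\beta$-class. From right to left, use induction on formulas.
\end{proof}

\begin{definition}\label{erd}
We call $\kappa$ an \emph{Erd\H{o}s cardinal} when it is inaccessible and $\kappa\to(\omega)^{<\omega}_\mu$ for every $\mu<\kappa$. The arrow means that for every $f:[\kappa]^{<\omega}\to\mu$ there is an infinite $X\subseteq\kappa$ such that $f$ is constant on each $[X]^n$. Let $\kappa(\omega)$ be the least $\kappa$ with $\kappa\to(\omega)^{<\omega}_2$, or $\infty$ if there is none.
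\end{definition}

\begin{fact}\label{facts}
$1)$ {\rm(Silver; see \cite[7.15]{Kan03}.)} If $\kappa(\omega)<\infty$, then it is an Erd\H{o}s cardinal.

\mn $2)$ {\rm(Shelah \cite{Sh110}; see \cite[Theorem 2.1]{GS07}.)} If $\aleph_0\le\nu<\kappa(\omega)$, there are non-empty subtrees $S_i\subseteq{}^{\omega>}\nu$ $(i<\nu)$, with nodes labelled by natural numbers, such that for $i\ne j$ no map $S_i\to S_j$ preserves levels, initial segments and labels.

\mn $3)$ {\rm(\cite[Corollary 5.1]{GS07}.)} If $\aleph_0\le\nu<\kappa(\omega)$, there is an Abelian group of cardinality $\nu$ whose endomorphism ring is $\bbZ$ in every generic extension.
\end{fact}

\section{Eliminating quantifiers}

\begin{context}
In this section $\kappa>\lambda$ is an Erd\H{o}s cardinal and $\alpha$ is any ordinal.
\end{context}

\begin{theorem}\label{main}
$1)$ Every $\approx_\alpha$-class $Q$ has a subset $A_Q$ of cardinality $<\kappa$ with the following property: if $a,b\in Q$ and $c-a\le_\alpha c-b$ for all $c\in A_Q$, then $a\equiv_\alpha b$.

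\mn $2)$ Every $\approx_\alpha$-class is the union of fewer than $\kappa$ classes of $\equiv_\alpha$. Each of these is a Boolean combination of fewer than $\kappa$ many $\alpha$-cosets.

\mn $3)$ If $\alpha\ge\kappa$, then $\equiv_\alpha$ has at most $|\alpha|^{<\kappa}$ classes, and $M$ has an $\alpha$-base of cardinality at most
\[
\sum_{\beta<\alpha}|\beta|^{<\kappa}\ \le\ |\alpha|^{<\kappa}.
\]
\end{theorem}

We record two consequences before turning to the proof.

\begin{conclusion}\label{full}
$1)$ The realizations in $M$ of a complete $\bbL_{\infty,\theta}$-type over $\varnothing$ form a Boolean combination of fewer than $\kappa$ cosets of p.e.\ definable subgroups. Fewer than $\kappa$ of the types realized in $M$ have any given p.e.\ part.

\mn $2)$ If $\mu=\mu^{<\kappa}\ge\kappa$, then $\mu$ parameters suffice for any one formula of $\bbL_{\mu^+,\theta}$, and $\mu^+$ suffice for all of them.
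\end{conclusion}

\begin{proof}
The relations $\le_\alpha$ and $\equiv_\alpha$ on $M$ decrease with $\alpha$, so they are eventually constant. Hence (1) follows from \ref{main}(2). Formulas of $\bbL_{\mu^+,\theta}$ have depth $<\mu^+$, so (2) follows from \ref{main}(3).
\end{proof}

\begin{definition}\label{hull}
Let $P$ be any set of cardinality $<\kappa$. A \emph{hull over $P$} is obtained as follows.

\mn 1) Take a large regular $\chi$ and a well-ordering $<^*$ of $\mathcal H(\chi)$. Let $\gC$ be $(\mathcal H(\chi),\in,<^*)$ with constants for $M$, $\theta$, $\alpha$, each ordinal $<\theta$, each atomic formula and each member of $P$. There are at most $2^{\lambda+|P|}<\kappa$ first-order types of finite sequences in $\gC$. So we can choose ordinals $\xi_0<\xi_1<\cdots$ below $\kappa$ which are order-indiscernible in $\gC$. Let $\gN\prec\gC$ be their definable closure.

\mn 2) For $i<\omega$, let $d_i:\gN\to\gN$ be the elementary embedding determined by
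\[
d_i(\xi_n)=\xi_n\ \ (n<i),\qquad d_i(\xi_n)=\xi_{n+1}\ \ (n\ge i).
\]

\mn 3) Let $T$ be the set of tuples from $M$ which are elements of $\gN$. It is closed under concatenation, and each $T\cap M^\eps$ is a group. An \emph{operator} is a map $f:T\to T$ which restricts to a group endomorphism of each $T\cap M^\eps$ and satisfies
\[
f(a\cc b)=f(a)\cc f(b)\qquad\text{and}\qquad a\le_0f(a).
\]
\end{definition}

Each $d_i$ restricts to an operator, since it fixes the constants. Since atomic formulas define subgroups, the operators form a ring under pointwise addition and composition. In the next three claims a hull is fixed.

\begin{claim}\label{pres}
If $f$ is an operator and $a\in T$, then $a\le_\alpha f(a)$.
\end{claim}

\begin{proof}
We show by induction on $\beta\in\gN\cap(\alpha+1)$ that $a\le_\beta f(a)$ for all $a\in T$. Suppose this fails for $a$. By \ref{bf}(1) and elementarity, there are $\gamma\in\gN\cap\beta$ and $c\in T$ such that no $c'$ satisfies $a\cc c\le_\gamma f(a)\cc c'$. But $c'=f(c)$ does, by the induction hypothesis.
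\end{proof}

\begin{claim}\label{idem}
There is an operator $e$ such that $e^2=e$ and the following holds. If $\langle a_\xi:\xi<\kappa\rangle\in P$ is a sequence in $M^\eps$, then
\[
e(a_{\xi_0})=e(a_{\xi_1})=a_{\xi_1}\qquad\text{and}\qquad e(a_{\xi_2})=a_{\xi_3}.
\]
\end{claim}

\begin{proof}
Consider the operators $\partial_m=\sum_{i\le m}(-1)^id_i$. For $i<j$ we have $d_jd_i=d_id_{j-1}$, as both sides agree on every $\xi_n$. So in the expansion of $\partial_{m+1}\partial_m$, the terms $d_jd_i$ with $i<j$ cancel those with $i\ge j$. Thus
\[
\partial_{m+1}\partial_m=0.
\]
Each $a\in T$ is definable from finitely many $\xi_n$, so $d_i(a)=a$ for all large $i$. Hence $\partial_{m+2}(a)=\partial_m(a)$ for all large $m$, and we may define
\[
e(a)=\partial_m(a)\quad\text{for all large even }m.
\]
On each finite subset of $T$ the map $e$ agrees with an operator, so it is an operator.

Given $a$, put $b=e(a)$. For large even $m$,
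\[
0=\partial_{m+1}\partial_m(a)=\partial_{m+1}(b)=\partial_m(b)-d_{m+1}(b)=e(b)-b.
\]
So $e^2=e$. Finally, write $u_n=a_{\xi_n}$. For $i\ge3$ the map $d_i$ fixes $u_0,u_1,u_2$, so $e$ agrees with $d_0-d_1+d_2$ on them. This gives
\[
e(u_0)=u_1-u_0+u_0,\quad e(u_1)=u_2-u_2+u_1,\quad e(u_2)=u_3-u_3+u_3.\qedhere
\]
\end{proof}

If $g:N'\to N''$ is a homomorphism, then $(x,y)\mapsto(x,y+g(x))$ is an automorphism of $N'\oplus N''$. The next claim is a back-and-forth version of this fact.

\begin{claim}\label{shear}
Let $p$ be an idempotent operator and let $a,c\in T$ have the same length. If $p(c)=0$ and $p(a)\le_\alpha c$, then $a\equiv_\alpha a+c$.
\end{claim}

\begin{proof}
We prove this with $\beta$ in place of $\alpha$, by induction on $\beta\in\gN\cap(\alpha+1)$. The pair $(a+c,-c)$ satisfies the same hypotheses as $(a,c)$. So it is enough to check one direction of each condition in \ref{bf}(2).

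An atomic formula true of $a$ is true of $p(a)$, hence of $c$, hence of $a+c$.

Now let $\gamma<\beta$ and let $b$ be a tuple. We need $b'$ with $a\cc b\equiv_\gamma(a+c)\cc b'$. By elementarity we may assume $\gamma,b\in\gN$. As $p(a)\le_\beta c$, there is $v$ with $p(a)\cc p(b)\le_\gamma c\cc v$, and we may take $v\in T$. Put $w=v-p(v)$. Claim \ref{pres}, applied to $1-p$, gives $c\cc v\le_\gamma c\cc w$. Therefore
\[
p(a\cc b)\le_\gamma c\cc w\qquad\text{and}\qquad p(c\cc w)=0.
\]
By the induction hypothesis, $a\cc b\equiv_\gamma(a+c)\cc(b+w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
1) Suppose there is no such $A_Q$. By recursion on $\eta<\kappa$, choose $a_\eta,b_\eta\in Q$ witnessing that $\{a_\xi:\xi<\eta\}$ fails. That is,
\[
a_\eta\not\equiv_\alpha b_\eta,\qquad a_\xi-a_\eta\le_\alpha a_\xi-b_\eta\quad\text{for all }\xi<\eta.
\]
Take a hull over the set consisting of these two sequences, and let $e$ be as in \ref{idem}. Put
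\[
a=a_{\xi_1},\qquad b=b_{\xi_1},\qquad c=a_{\xi_0}-a_{\xi_1}.
\]
Then $e(a)=a$, $e(b)=b$ and $e(c)=0$.

The group $H_\alpha(a)=H_\alpha(b)$ includes $Q$, so $a\le_\alpha c$ and $b\le_\alpha c$. The group $H_\alpha(c)$ contains $c$ and $a_{\xi_0}-b$, so it contains their difference $b-a$. Apply \ref{shear} three times, with $p=e$, $p=1-e$ and $p=e$ respectively. We get
\[
a\ \equiv_\alpha\ a+c\ \equiv_\alpha\ (a+c)+(b-a)\ =\ b+c\ \equiv_\alpha\ b,
\]
a contradiction.

\mn 2) Call a quasi-order $(X,\preceq)$ \emph{narrow} when for every sequence $\langle x_\xi:\xi<\kappa\rangle$ in $X$ there are $\xi<\eta$ with $x_\xi\preceq x_\eta$.
\begin{enumerate}
\item[$(*)_1$] If $X$ is narrow, then every $Y\subseteq X$ has a subset $Y_0$ of cardinality $<\kappa$ such that each member of $Y$ is above a member of $Y_0$.
\end{enumerate}
[Otherwise, choose $\kappa$ members of $Y$ in turn, each above none of the earlier ones.]

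For $A\subseteq M^\eps$ and $a,b\in M^\eps$, let $a\preceq_Ab$ mean that $c-a\le_\alpha c-b$ for all $c\in A$.
\begin{enumerate}
\item[$(*)_2$] If $|A|<\kappa$, then $\preceq_A$ is narrow.
\end{enumerate}
[Given $\langle a_\xi:\xi<\kappa\rangle$, take a hull in which this sequence and all members of $A$ are named. Then $d_0(c-a_{\xi_0})=c-a_{\xi_1}$ for $c\in A$, and \ref{pres} applies.]

Fix an $\approx_\alpha$-class $Q$. For $a\in Q$, the set
\[
C_a=\{b:a\preceq_{A_Q}b\}=a+\bigcap_{c\in A_Q}H_\alpha(c-a)
\]
is an $\alpha$-coset. By $(*)_1$ and $(*)_2$, there is $Y_0\subseteq Q$ of cardinality $<\kappa$ with $Q\subseteq\bigcup_{a\in Y_0}C_a$. By part (1), $Q\cap C_a$ lies in the $\equiv_\alpha$-class of $a$. So every $\equiv_\alpha$-class $E\subseteq Q$ meets $Y_0$, and
\[
E=Q\cap\bigcup\{C_a:a\in Y_0\cap E\}.
\]
It remains to express $Q$ itself. Fix $a\in Q$, and apply $(*)_1$ to $H_\alpha(a)\setminus Q$ and the relation $\preceq_{\{0\}}$, which is $\le_\alpha$. We get $Y_1\subseteq H_\alpha(a)\setminus Q$ of cardinality $<\kappa$. For $b\in Y_1$ the group $H_\alpha(b)$ is disjoint from $Q$, so $Q=H_\alpha(a)\setminus\bigcup_{b\in Y_1}H_\alpha(b)$.

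\mn 3) Let $\mu=|\alpha|^{<\kappa}$. Then $\mu\ge\kappa>2^\lambda$, and $\mu^{<\kappa}=\mu$ because $\kappa$ is regular.
\begin{enumerate}
\item[$(*)_3$] For every $\gamma\le\alpha$, the relation $\approx_\gamma$ has at most $\mu$ classes.
\end{enumerate}
We prove this by induction on $\gamma$. Let $X$ be the set of pairs $(\beta,u)$ with $\beta<\gamma$ and $u$ a tuple. Let $(\beta,u)\preceq(\beta',u')$ mean that $\beta\le\beta'$, the tuples have the same length, and $u\le_\beta u'$.

This quasi-order is narrow. Indeed, given $\langle(\beta_\xi,u_\xi):\xi<\kappa\rangle$, take a hull in which it is named. By indiscernibility $\beta_{\xi_0}\le\beta_{\xi_1}$, since otherwise the $\beta_{\xi_n}$ would strictly decrease. By \ref{pres}, $u_{\xi_0}\le_\alpha d_0(u_{\xi_0})=u_{\xi_1}$.

By the induction hypothesis, $X$ has at most $\mu$ elements up to equivalence. So by $(*)_1$ it has at most $\mu^{<\kappa}=\mu$ upward closed subsets. For each tuple $a$, the set
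\[
U(a)=\{(\beta,u)\in X:\text{there is no }c\text{ with }u\le_\beta a\cc c\}
\]
is upward closed, and it contains no pair $(\beta,a\cc c)$. Hence, by \ref{bf}(1), if $a\approx_0b$ and $U(a)=U(b)$ then $a\approx_\gamma b$. As $\approx_0$ has at most $2^\lambda$ classes, $(*)_3$ follows.

By $(*)_3$ and part (2), $\equiv_\alpha$ has at most $\mu$ classes. Let $\bfI$ consist of the zero tuples and the members of all the sets $A_Q$, so $|\bfI|\le\mu$. Suppose $a,b\in M^\eps$ belong to the same sets $c+\varphi(M)$, for $c\in\bfI\cap M^\eps$ and $\varphi\in\Lambda_{\alpha,\eps}$. Taking $c=0$, we see that $a$ and $b$ lie in one $\approx_\alpha$-class $Q$. Taking $c\in A_Q$, we get $a\equiv_\alpha b$ from part (1). So every $\bbL_\alpha$-definable subset of $M^\eps$ is a Boolean combination of these sets, and $\bfI$ is an $\alpha$-base.

If $\alpha=\kappa$ or $\alpha$ is not a cardinal, then $\mu=\sum_{\beta<\alpha}|\beta|^{<\kappa}$ and we are done. If $\alpha>\kappa$ is a cardinal, use instead the union of the $\beta$-bases just constructed, for $\kappa\le\beta<\alpha$.
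\end{proof}

\section{Cardinality quantifiers}

No large cardinal is assumed in this section.

\begin{theorem}\label{count}
For every $\alpha$, the structure $M$ has a counting $\alpha$-base of cardinality at most $\beth_\alpha(\lambda)$.
\end{theorem}

The successor steps of \cite{Sh977} and \cite{Ban26} determine which fibres of a Boolean combination of cosets are empty. We show that the same amount of information determines the cardinality of every fibre.

\begin{claim}\label{fibre}
Let $\mu$ be infinite, let $\pi:G\to G'$ be a homomorphism of Abelian groups, and for $j<\mu$ let $D_j$ be a coset of a subgroup $K_j\le G$. For $u\subseteq\mu$ put $K[u]=G\cap\bigcap_{j\in u}K_j$.

There is $B\subseteq G$ with $|B|\le2^\mu$ such that the following holds. If $x,x'\in G'$ belong to the same sets $\pi(b+K[u])$, for $b\in B$ and $u\subseteq\mu$, then
\[
|X\cap\pi^{-1}(x)|=|X\cap\pi^{-1}(x')|
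\]
for every Boolean combination $X$ of the $D_j$.
\end{claim}

\begin{proof}
For large regular $\chi$, take $\gB\prec(\mathcal H(\chi),\in)$ of cardinality $2^\mu$ which contains the given data, includes $2^\mu+1$, and is closed under $\mu$-sequences. Let $B=G\cap\gB$. Every member of $\gB$ of cardinality $\le2^\mu$ is a subset of $\gB$. A coset of $K[u]$ belongs to $\gB$ iff it meets $B$.

Every Boolean combination is a disjoint union of atoms, so we may assume
\[
X=\{h\in G:\text{for all }j<\mu,\ h\in D_j\Leftrightarrow j\in w\}
\]
for some $w\subseteq\mu$. By symmetry it suffices to prove $|X\cap\pi^{-1}(x')|\le|X\cap\pi^{-1}(x)|$, and we may assume that the left side is not $0$.

Then $G\cap\bigcap_{j\in w}D_j$ is a coset of $K[w]$ which belongs to $\gB$, and its image contains $x'$. So it has an element $g$ with $\pi(g)=x$. Let
\[
u=\{j<\mu:g+K_j\text{ meets }B\}\supseteq w,\qquad C=g+K[u].
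\]
As $C$ is an intersection of at most $\mu$ members of $\gB$, it belongs to $\gB$. Since $x\in\pi(C)$, there is $g'\in C$ with $\pi(g')=x'$. For $h\in C$ define
\begin{align*}
Y&=\{n\in\ker\pi:\text{for all }j\in u,\ h+n\in D_j\Leftrightarrow j\in w\},\\
Y_h&=\{n\in Y:\text{for all }j\in\mu\setminus u,\ h+n\notin D_j\}.
\end{align*}
The set $Y$ does not depend on $h\in C$, so $Y\in\gB$. Also $h+Y_h=X\cap\pi^{-1}(\pi(h))$. As $Y_{g'}\subseteq Y$, it suffices to show that $|Y_g|=|Y|$. Suppose that $|Y_g|<|Y|$. Then $u\ne\mu$, so $g\notin B$.
\begin{enumerate}
\item[$(*)_1$] $|Y|>2^\mu$.
\end{enumerate}
[If $n\in B$ and $g+n\in D_j$, then $g+K_j=D_j-n\in\gB$, so $j\in u$. Hence $Y\cap B\subseteq Y_g$, and therefore $Y\not\subseteq\gB$.]

Choose $W\in\gB$ maximal among the subsets of $\{h\in C:|Y_h|<|Y|\}$ whose members are pairwise incongruent modulo $K_j$ for every $j\in\mu\setminus u$.
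\begin{enumerate}
\item[$(*)_2$] $|W|>2^\mu$.
\end{enumerate}
[Otherwise $W\subseteq B$, and by the definition of $u$ we could add $g$ to $W$.]

Well-order $W$ so that $|Y_h|$ is non-decreasing, and let $W'$ consist of the first $\mu^+$ elements. By $(*)_2$ there is a next element. So there is $\nu<|Y|$ with $|Y_h|\le\nu$ for all $h\in W'$. For each $n\in Y$ and $j\in\mu\setminus u$, at most one $h\in W$ satisfies $h+n\in D_j$. Hence $Y=\bigcup_{h\in W'}Y_h$. With $(*)_1$ this gives $|Y|\le\mu^+\cdot\nu<|Y|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $\bfI_0$ consist of the zero tuples, and take unions at limits. Given $\bfI_\beta$, let $\mu=\beth_\beta(\lambda)$. For each $\eps,\zeta<\theta$, apply \ref{fibre} to the projection $\pi:M^{\eps+\zeta}\to M^\eps$ and a list of the cosets $a+\varphi(M)$ with $a\in\bfI_\beta\cap M^{\eps+\zeta}$ and $\varphi\in\Lambda_{\beta,\eps+\zeta}$. Form $\bfI_{\beta+1}$ by adding all the resulting sets $\pi(B)$ to $\bfI_\beta$. Then $|\bfI_{\beta+1}|\le2^\mu$.

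Each group $\pi(K[u])$ is defined by a member of $\Lambda_{\beta+1,\eps}$. If $\psi(x,y)\in\bbL^\#_\beta$, then $\psi(M)$ is a Boolean combination of the listed cosets. So by \ref{fibre}, the formula $\exists^{\ge\nu}y\,\psi$ defines a Boolean combination of the sets $\pi(b)+\pi(K[u])$. Every formula of $\bbL^\#_{\beta+1}$ is equivalent to a Boolean combination of such formulas and atomic ones.
\end{proof}

\section{How many parameters are needed?}

In this section $\theta=\aleph_0$. Let $\prm(\alpha)$ be the least cardinal $\mu$ such that every Abelian group has an $\alpha$-base of cardinality $\le\mu$.

\begin{theorem}\label{exact}
Let $\delta$ be a limit ordinal.

\mn $1)$ If $\delta\ge\kappa(\omega)$, then $\prm(\delta)=\sum_{\beta<\delta}|\beta|^{<\kappa(\omega)}$.

\mn $2)$ If $\delta<\kappa(\omega)$, and either $\delta$ is a cardinal or $|\delta|$ is not inaccessible, then $\prm(\delta)=\beth_\delta$.
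\end{theorem}

For the lower bounds, we build a group which needs a separate parameter for each labelled tree of rank $<\delta$. Then we count the trees.

\begin{definition}
1) By recursion, a \emph{tree} is a pair $t=(\ell,S)$, where $\ell<\omega$ is its \emph{label} and $S$ is a set of trees, its \emph{children}. Its rank is $\rk(t)=\sup\{\rk(s)+1:s\in S\}$.

\mn 2) $t\sqsubseteq t'$ when the labels agree and every child of $t$ is $\sqsubseteq$ some child of $t'$. This is a quasi-order, and $t\sqsubseteq t'$ implies $\rk(t)\le\rk(t')$.

\mn 3) Trees $t,t'$ are \emph{equivalent} when $t\sqsubseteq t'\sqsubseteq t$. Let $\tr(\delta)$ be the number of trees of rank $<\delta$, up to equivalence.
\end{definition}

\begin{observation}\label{trunc}
If $t\not\sqsubseteq t'$, there is $s\sqsubseteq t$ with $s\not\sqsubseteq t'$ and $\rk(s)\le\rk(t')+1$.
\end{observation}

\begin{proof}
Use induction on $\rk(t')$. Let $\ell$ be the label of $t$. If the labels differ, take $s=(\ell,\varnothing)$. Otherwise some child $u$ of $t$ is below no child of $t'$. For each child $u'$ of $t'$, choose $s_{u'}\sqsubseteq u$ with $s_{u'}\not\sqsubseteq u'$ and $\rk(s_{u'})\le\rk(t')$. Let $s^*$ have the label of $u$, and as children all the children of the trees $s_{u'}$. Then $s^*\sqsubseteq u$, each $s_{u'}\sqsubseteq s^*$, and $\rk(s^*)\le\rk(t')$. Take $s=(\ell,\{s^*\})$.
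\end{proof}

\begin{claim}\label{group}
For every limit ordinal $\delta$ there is a torsion-free Abelian group $G$ with the following property. Whenever $A\subseteq G$ and $|A|<\tr(\delta)$, there are $a,b\in G$ such that:
\begin{enumerate}
\item[$(a)$] there are endomorphisms of $G$, fixing $A$ pointwise, which send $a$ to $b$ and $b$ to $a$ respectively;
\item[$(b)$] some formula of $\bbL_{\infty,\aleph_0}$ of depth $<\delta$ is true of $a$ and false of $b$.
\end{enumerate}
Consequently $\prm(\delta)\ge\tr(\delta)$.
\end{claim}

\begin{proof}
The last sentence follows from the rest, because endomorphisms preserve p.e.\ formulas.

Let $\langle t_i:i\in J\rangle$ list the trees of rank $<\delta$, one from each equivalence class. Note that $J$ is infinite. A \emph{node of $t_i$ of level $n$} is a sequence $v=(i,s_0,\dots,s_n)$, where $s_0=t_i$ and each $s_{k+1}$ is a child of $s_k$. Put $t(v)=s_n$, and give $v$ the label of $s_n$. For $n>0$, let $v^-$ be $v$ without its last entry. Let $r_i=(i,t_i)$ be the node of level $0$.

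Let $F$ be the free Abelian group on all the nodes together with new elements $a_i$ $(i\in J)$. We work in $\bbQ\otimes F$, and coordinates refer to this basis. Choose distinct primes $p_{n,\ell}$ and $q_n$ $(n,\ell<\omega)$, all congruent to $1$ modulo $5$. Let $\Omega\subseteq\bbQ$ be the ring generated by their inverses. Then $\Omega/5\Omega=\bbZ/5\bbZ$, and every unit of $\Omega$ is $\pm1$ modulo $5$.

Let $L_i$ be the group generated by the following elements, for $k<\omega$ and nodes $v$ of $t_i$:
\[
p_{n,\ell}^{-k}\,v\quad(v\text{ of level $n$ and label }\ell),\qquad
q_n^{-k}(v-v^-)\quad(v\text{ of level }n+1).
\]
Put
\[
G_i=L_i+\bbZ[\tfrac12]\,a_i+\bbZ\,\frac{a_i+r_i}{5},\qquad G=\bigoplus_{i\in J}G_i.
\]
Given $A$, choose $i$ with $A\subseteq\bigoplus_{j\ne i}G_j$. We show that $a=a_i$ and $b=2a_i$ work.

\mn\textbf{Clause $(a)$.} Multiplication by $2$ on $G_i$ sends $a$ to $b$. The linear map which halves $a_i$ and triples each node of $t_i$ sends $b$ to $a$. It preserves $G_i$, since
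\[
\frac{a_i/2+3r_i}{5}=3\cdot\frac{a_i+r_i}{5}-\frac{a_i}{2}.
\]
Extend both maps by the identity on the other summands.

\mn\textbf{Clause $(b)$.} Write $p^\infty|x$ for the formula $\bigwedge_k\exists y\,(p^ky=x)$.
\begin{enumerate}
\item[$(*)_1$] If $p_{n,\ell}^\infty|x$ in $G$, then $x$ is in the $\bbQ$-span of the nodes of level $n$ and label $\ell$. If $q_n^\infty|x$, then $x$ is in the $\bbQ$-span of the vectors $v-v^-$ with $v$ of level $n+1$.
\end{enumerate}
[Let $p$ be the prime and $W$ the span in question. The spanning vectors are part of a basis of $F$, and $G\subseteq W+\bbZ_{(p)}F$. So the image of $G$ modulo $W$ lies in a free $\bbZ_{(p)}$-module. There only $0$ is divisible by all powers of $p$.]
\begin{enumerate}
\item[$(*)_2$] If $x\in G$ is in the $\bbQ$-span of the nodes, then its coordinates lie in $\Omega$.
\end{enumerate}
[Write the $j$-th component of $x$ as $l+ua_j+m(a_j+r_j)/5$, with $l\in L_j$, $u\in\bbZ[\frac12]$ and $m\in\bbZ$. Then $u+m/5=0$, so $5$ divides $m$.]

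For a tree $t=(\ell,S)$ and $n<\omega$, define by recursion the formula
\[
\varphi_{n,t}(x):\qquad p_{n,\ell}^\infty|x\ \wedge\ \bigwedge_{s\in S}\exists y\,\big(\varphi_{n+1,s}(y)\wedge q_n^\infty|(y-x)\big).
\]
Its depth is at most $1+\rk(t)$.
\begin{enumerate}
\item[$(*)_3$] $\varphi_{n,t}(G)$ contains every node $v$ of level $n$ with $t\sqsubseteq t(v)$, and lies in the $\bbQ$-span of these nodes.
\end{enumerate}
[Use induction on $\rk(t)$. For the first assertion, the witness for $s\in S$ is a node $w$ with $w^-=v$ and $s\sqsubseteq t(w)$. For the second, let $x\in\varphi_{n,t}(G)$. By $(*)_1$ its support consists of nodes of level $n$ and label $\ell$. Given $s\in S$, the witness has the form $y=\sum c_ww$, over nodes $w$ of level $n+1$ with $s\sqsubseteq t(w)$. Apply $(*)_1$ to $y-x$ and compare levels; this gives $x=\sum c_ww^-$. So for each $v$ in the support of $x$, some child of $t(v)$ is above $s$. Hence $t\sqsubseteq t(v)$.]

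Let $\Sigma$ be the sum of the subgroups $\varphi_{0,s}(G)$, over all trees $s\not\sqsubseteq t_i$ of rank $\le\rk(t_i)+1$. A disjunction over finite sets of such trees defines $\Sigma$, with depth at most $1+\rk(t_i)+2$. By $(*)_3$ and \ref{trunc} we have:
\begin{enumerate}
\item[$(*)_4$] Every element of $\Sigma$ has $r_i$-coordinate $0$, and $r_j\in\Sigma$ whenever $t_j\not\sqsubseteq t_i$.
\end{enumerate}
Consider the formulas
\begin{align*}
\vartheta(y)&:\quad\varphi_{0,t_i}(y)\wedge\forall z\,\Big(\varphi_{0,t_i}(z)\to\bigvee_{k,m}kz-my\in\Sigma\Big),\\
\psi(x)&:\quad\exists y,z\,\big(\vartheta(y)\wedge x+y=5z\big).
\end{align*}
Here $m$ ranges over $\bbZ$, and $k$ over the positive integers which are units of $\Omega$. The depth of $\psi$ is $<\delta$.

Let $z\in\varphi_{0,t_i}(G)$. By $(*)_2$ and $(*)_3$, it is an $\Omega$-combination of nodes $r_j$ with $t_i\sqsubseteq t_j$. For $j\ne i$ these nodes lie in $\Sigma$, since $t_j$ is not equivalent to $t_i$. Clearing denominators, we see that $\vartheta(r_i)$ holds. Hence $\psi(a_i)$ holds.

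Suppose now that $\vartheta(y)$ holds and $2a_i+y=5z$ with $z\in G$. Let $c\in\Omega$ be the $r_i$-coordinate of $y$. The universal clause of $\vartheta$, applied to $r_i$, gives $k=mc$ for some $k,m$ as above. So $c$ is a unit, and $c\equiv\pm1$ modulo $5$. On the other hand, write the $i$-th component of $z$ as $l+ua_i+m'(a_i+r_i)/5$. The $a_i$-coordinate gives $2=5u+m'$, and the $r_i$-coordinate gives $c\in m'+5\Omega$. So $c\equiv2$ modulo $5$, a contradiction. Thus $\psi(2a_i)$ fails.
\end{proof}

\begin{definition}
For an infinite cardinal $\nu$, let $h(\nu)$ be the least $\gamma$ such that there are $\nu$ pairwise $\sqsubseteq$-incomparable trees of rank $\le\gamma$, or $\infty$ if there is none. For trees $s,t$ let
\[
[s,t]=\big(0,\{(0,\{s\}),(1,\{t\})\}\big).
\]
This tree has rank $\max(\rk(s),\rk(t))+2$, and $[s,t]\sqsubseteq[s',t']$ iff $s\sqsubseteq s'$ and $t\sqsubseteq t'$.
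\end{definition}

\begin{claim}\label{anti}
$1)$ $h(\aleph_0)=0$ and $h(2^\nu)\le h(\nu)+1$.

\mn $2)$ If $h(\rho)\le\gamma$ and $h(\nu_i)\le\gamma$ for all $i<\rho$, then $h(\sum_{i<\rho}\nu_i)\le\gamma+2$.

\mn $3)$ If $\nu<\kappa(\omega)$, then $h(\nu)<\nu^+$.

\mn $4)$ Let $\beta<\kappa(\omega)$. If $|\beta|$ is inaccessible, then $h(\beth_\beta)<|\beta|^+$. Otherwise $h(\beth_\beta)\le\beta+2$.
\end{claim}

\begin{proof}
1) The trees $(\ell,\varnothing)$ form an antichain. An antichain of size $\nu$ has $2^\nu$ pairwise $\subseteq$-incomparable subsets $S$, and the corresponding trees $(0,S)$ form an antichain.

\mn 2) Take an antichain $\{s_i:i<\rho\}$ and antichains $X_i$ of size $\nu_i$. Use the trees $[s_i,t]$ with $t\in X_i$.

\mn 3) Let $S$ be the disjoint union of the $S_i$ from \ref{facts}(2). Define relations $R_\gamma$ on $S$ by recursion: $\eta\,R_\gamma\,\eta'$ when the labels agree and, for each $\beta<\gamma$, every immediate successor of $\eta$ is $R_\beta$-related to some immediate successor of $\eta'$.

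These relations decrease, so $R_{\gamma_*}=R_{\gamma_*+1}$ for some $\gamma_*<\nu^+$. If the root of $S_i$ is $R_{\gamma_*}$-related to the root of $S_j$, we can build level by level a map $S_i\to S_j$ preserving levels, initial segments and labels. So in that case $i=j$.

Let $t(\eta,\gamma)$ be the tree with the label of $\eta$ whose children are the $t(\eta_1,\beta)$, for $\beta<\gamma$ and $\eta_1$ an immediate successor of $\eta$. By induction on $\gamma$, it has rank $\le\gamma$, and $t(\eta,\gamma)\sqsubseteq t(\eta',\gamma')$ implies $\eta\,R_\gamma\,\eta'$ for any $\gamma'$. So the trees $t(\eta,\gamma_*)$, with $\eta$ a root, form an antichain of size $\nu$.

\mn 4) Use induction on $\beta$. Part (1) handles $0$ and successors. Part (3) handles inaccessible $\beta$, as then $\beth_\beta=\beta$. For any other limit $\beta$ there is $\gamma<\beta$ with $\cf(\beta)\le\beth_\gamma$. So part (2) gives
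\[
h(\beth_\beta)\le\big(\sup_{\gamma<\beta}h(\beth_\gamma)\big)+2.
\]
If $|\beta|$ is inaccessible, the supremum is $<|\beta|^+$ by the induction hypothesis. If not, then $|\gamma|^+\le\beta$ for every $\gamma<\beta$ with $|\gamma|$ inaccessible, so the supremum is $\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Here $\lambda=\aleph_0$, and the upper bounds are \ref{main}(3) and \ref{count}. By \ref{group} it suffices to bound $\tr(\delta)$ from below.

\mn 1) The tree $o_\gamma=(0,\{o_\xi:\xi<\gamma\})$ has rank $\gamma$, so $\tr(\delta)\ge|\delta|$. Let $\beta<\delta$ and $\aleph_0\le\rho<\kappa(\omega)$. By \ref{anti}(3) there is an antichain $\{s_i:i<\rho\}$ of trees of rank $\le h(\rho)<\delta$. For $f:\rho\to\beta$, let
\[
t_f=\big(0,\{[s_i,o_{f(i)}]:i<\rho\}\big).
\]
Its rank is at most $\max(h(\rho),\beta)+3<\delta$. If $t_f\sqsubseteq t_g$, then $f(i)\le g(i)$ for all $i$. So these trees are pairwise inequivalent, and $\tr(\delta)\ge|\beta|^\rho$. Altogether,
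\[
\tr(\delta)\ge|\delta|\cdot\sup_{\beta<\delta}|\beta|^{<\kappa(\omega)}=\sum_{\beta<\delta}|\beta|^{<\kappa(\omega)}.
\]

\mn 2) By the assumption on $\delta$, if $\beta<\delta$ and $|\beta|$ is inaccessible then $|\beta|^+\le\delta$. So \ref{anti}(4) gives $h(\beth_\beta)<\delta$ for all $\beta<\delta$. Hence $\tr(\delta)\ge\beth_\delta$.
\end{proof}

\section{Absolute indecomposability}

\begin{theorem}\label{dec}
Let $\kappa$ be an Erd\H{o}s cardinal and $M$ an $R$-module with $|R|<\kappa\le|M|$. In every generic extension in which $M$ is countable, $M$ is a direct sum of two non-zero submodules, and it has an automorphism which is not multiplication by an element of $R$.
\end{theorem}

Together with \ref{facts}(1) and (3), this answers Question \ref{q2}.

\begin{conclusion}
For an infinite cardinal $\nu$, the following are equivalent.
\begin{enumerate}
\item[$(a)$] $\nu<\kappa(\omega)$.
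\item[$(b)$] Some Abelian group of cardinality $\nu$ is indecomposable in every generic extension.
\item[$(c)$] Some Abelian group of cardinality $\nu$ has only the automorphisms $\pm1$ in every generic extension.
\end{enumerate}
\end{conclusion}

\begin{proof}[Proof of Theorem \ref{dec}]
Let $\theta=\aleph_0$ and $\alpha=0$. Take a hull in which a sequence $\langle a_\xi:\xi<\kappa\rangle$ of distinct non-zero elements of $M$ is named, and write $u_n=a_{\xi_n}$. Operators are now just endomorphisms of the submodule $N=M\cap\gN$, acting coordinatewise. Let $e$ be as in \ref{idem}.

Let $\cF_0$ be the set of finite partial maps $s$ from $M$ to $M$ which preserve atomic formulas and satisfy $s(s(x))=s(x)$ whenever both sides are defined. Let $\cF_{\gamma+1}$ consist of those $s\in\cF_\gamma$ which, for every $x\in M$, have an extension in $\cF_\gamma$ defined at $x$. Take intersections at limits, and let $\cF_\infty$ be the eventual value.
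\begin{enumerate}
\item[$(*)$] Every finite restriction of $e$ belongs to $\cF_\infty$.
\end{enumerate}
[All of them belong to $\cF_0\cap\gN$. If $(*)$ fails, choose such a restriction $s\in\cF_\gamma\setminus\cF_{\gamma+1}$ with $\gamma$ least. As $\gamma$ is definable from $s$, elementarity gives $x\in N$ such that no extension of $s$ in $\cF_\gamma$ is defined at $x$. Then $s\cup\{(x,e(x))\}\notin\cF_\gamma$, contradicting the minimality of $\gamma$.]

For each $x\in M$, every member of $\cF_\infty$ has an extension in $\cF_\infty$ defined at $x$. Pass to a generic extension in which $M$ is countable. There the union of a suitable chain in $\cF_\infty$ is an idempotent endomorphism $E$ of $M$ with
\[
E(u_0)=E(u_1)=u_1,\qquad E(u_2)=u_3.
\]
Since $E\ne0,1$, the module $M$ decomposes.

Repeat the argument for $d_0$, omitting the condition $s(s(x))=s(x)$. It gives an endomorphism $D$ of $M$ with $D(u_0)=u_1$ and $D(u_1)=u_2$. Let $g=ED(1-E)$. Then $g^2=0$, so $1+g$ is an automorphism. We have $g(u_1)=0$ and $g(u_0)=u_1-u_3\ne0$, so $1+g$ fixes $u_1$ and moves $u_0$. No $r\in R$ does this, because $ru_1=u_1$ implies $ru_0=u_0$ by indiscernibility.
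\end{proof}

\section{Concluding Remarks}

\begin{remark}
1) Clause $(a)$ of \ref{group} provides actual endomorphisms. So the lower bounds in \ref{exact} remain true if we allow p.e.\ formulas of $\bbL_{\infty,\infty}$ of any depth, with any number of the chosen parameters in each.

\mn 2) Hence the lower bound for $\delta$ also holds for every $\alpha\ge\delta$. In particular, $\prm(\alpha)=|\alpha|^{<\kappa(\omega)}$ whenever $\alpha\ge\kappa(\omega)$ and $\alpha$ is at least the ordinal sum $|\alpha|+\omega$.
\end{remark}

We have not settled the following.

\begin{question}
1) Below $\kappa(\omega)$, what is $\prm(\alpha)$ when $\alpha$ is a successor, or lies strictly between an inaccessible cardinal and its cardinal successor?

\mn 2) Above an Erd\H{o}s cardinal, can the bound in \ref{count} for counting bases be lowered as well?
\end{question}

\end{document}
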